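\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath,a4,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Diam}{\textnormal{Diam}}
\newcommand{\bpr}{\noindent \textbf{Proof}: ~}
\newcommand{\epr}{~$\blacksquare$\medskip}

\title{Optimal control functions for metric sparsification and operator norm localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip=16pt

\maketitle

\begin{abstract}
Chen, Tessera, Wang and Yu proved that metric sparsification implies operator norm localization, with essentially the same control function. We show that the converse does not preserve the control function, and we determine the exact loss. If a metric space has operator norm localization relative to a regularly growing function $f$, then it has metric sparsification relative to $f\circ f$. For a finitely generated group or a graph of bounded degree, this improves to $f(\min\{f(r),r\sqrt{f(r)},2^r\})$. Up to constants, the first bound is attained by a space of bounded geometry and the second by a finitely generated group. For example, there is a finitely generated group in which operator norms localize on sets of exponential diameter, while sparsification requires doubly exponential diameter.
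\end{abstract}

\section{Introduction}

The norm of an operator with finite propagation can often be detected on a bounded set, and it is natural to ask how large this set has to be. Chen, Tessera, Wang and Yu introduced the operator norm localization property together with a geometric condition, metric sparsification. They proved that the latter implies the former \cite[Proposition 4.1]{CTWY} and asked about the converse. For spaces of bounded geometry the converse holds: localization implies Yu's property A by a theorem of Sako \cite{Sa}, and property A implies sparsification by a theorem of Brodzki, Niblo, \v{S}pakula, Willett and Wright \cite{BNSWW}.

Each of the two properties comes with a control function. Roughly, $\ell_X(r)$ is the diameter needed to detect the norm of an operator with propagation $r$ on $X$, and $s_X(r)$ is the diameter needed to capture half of any probability measure by $r$-separated pieces. The size of these functions matters in K-theory; see for instance the work of Alekseev and Finn-Sell \cite{AF}, where the first is estimated through the second. Write $f\preceq g$ if $f(r)\leq Cg(Cr)$ for some $C$ and all $r\geq1$, and $f\asymp g$ if $f\preceq g\preceq f$. The theorem of \cite{CTWY} gives $\ell_X\preceq s_X$, and one would like to know whether $\ell_X\asymp s_X$.

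In this paper we show that this fails, even for finitely generated groups, and we find the optimal substitute. Let $f(r)=r^{\alpha(r)}$ with $\alpha\geq1$ non-decreasing, and assume that $\ell_X\preceq f$. Our main result, Theorem~\ref{main}, states that
$$s_X(r)\preceq f(f(r))$$
in general, and that
$$s_X(r)\preceq f\Big(\min\big\{f(r),\ r\sqrt{f(r)},\ 2^r\big\}\Big)$$
if $X$ is a finitely generated group or a graph of bounded degree. For every such $f$, the first bound is attained by a space of bounded geometry and the second by a finitely generated group. Thus, for groups with $\ell_X(r)\preceq r^\alpha$, the best exponent for $s_X$ is $\alpha^2$ when $1\leq\alpha\leq2$ and $\alpha(\alpha+2)/2$ when $\alpha\geq2$. There is also a group with $\ell_X(r)\preceq 2^r$ and $s_X(r)\asymp 2^{2^r}$.

The arguments of \cite{Sa,BNSWW} lose a power of the cardinality of an $r$-ball, which corresponds to the term $2^r$ above. Our upper bounds use ideas from the theory of random partitions \cite{CCGGP,KT}. In that theory, Euclidean spaces of large dimension are known to distinguish separating partitions from padded ones \cite{Na}. These are quantitative counterparts of property A and of sparsification, respectively. Our examples must in addition localize every operator, and for this we use a criterion in which sets may carry negative weights. We apply it to finite matrix groups similar to those of Kaufman and Oppenheim \cite{KO}, and we show that small subsets of these groups expand at a rate independent of the size of the matrices. Finally we embed the finite groups in one finitely generated group without changing the order of the localization function.

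\section{Localization and sparsification functions}

This section fixes the two control functions and records their basic properties.

All metric spaces are countable; local finiteness is not assumed. Let $H$ be a separable infinite dimensional Hilbert space. A bounded operator $T=(T_{x,y})$ on $\ell^2(X)\otimes H$ has propagation at most $r$ if $T_{x,y}=0$ whenever $d(x,y)>r$. Let $P_U$ be the projection onto $\ell^2(U)\otimes H$, and put
$$\|T\|_D=\sup\{\|P_UTP_U\|:\ U\subseteq X,\ \Diam(U)\leq D\}.$$
A subset of $X$ is \emph{$(r,D)$-sparse} if it is a disjoint union of sets of diameter at most $D$, such that points in different sets are at distance greater than $r$.

\begin{defn}
Let $r\geq1$. The \emph{localization function} $\ell_X(r)$ is the least integer $D\geq r$ such that $\|T\|\leq2\|T\|_D$ for every $T$ with propagation at most $r$. The \emph{sparsification function} $s_X(r)$ is the least integer $D\geq r$ such that every probability measure on $X$ gives mass at least $1/2$ to some $(r,D)$-sparse set. The value is $\infty$ if no such integer exists.
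\end{defn}

Both functions are non-decreasing. The definition in \cite{CTWY} uses the supremum of $\|TP_U\|$ over $\Diam(U)\leq D$, which lies between $\|T\|_D$ and $\|T\|_{D+2r}$. The next lemma shows that the constant $2$ is immaterial. It refines the argument with powers in \cite[Proposition 3.1]{Sa}, which goes back to the published version of \cite{CTWY}. The quadratic rate will be needed later.

\begin{lem}\label{cheb}
Let $k\geq1$ be an integer and $K\geq1$. If $\|T\|\leq K\|T\|_D$ for all $T$ with propagation at most $kr$, then every $T$ with propagation at most $r$ satisfies
$$\|T\|\leq\Big(1+\frac{K-1}{k^2}\Big)\|T\|_{D+2kr}.$$
\end{lem}
\bpr Replacing $T$ by $\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$ and scaling, we may assume that $T$ is self-adjoint and $\|T\|_{D+2kr}=1$. Let $C_k$ be the Chebyshev polynomial of degree $k$. If $\Diam(U)\leq D$ and $W$ is the union of the closed $kr$-balls centered in $U$, then
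$$P_UC_k(T)P_U=P_UC_k(P_WTP_W)P_U$$
has norm at most $1$. Hence $C_k(\|T\|)\leq\|C_k(T)\|\leq K$. We conclude by the inequality $C_k(1+x)\geq1+k^2x$ for $x\geq0$.\epr

\begin{lem}\label{nbhd}
Let $Z\subseteq X$ and let $a$ be a positive integer. If every point of $X$ is within distance $a$ of a point of $Z$, then $\ell_X(r)\leq\ell_Z(r+2a)+2a$.
\end{lem}
\bpr Choose a retraction $\pi:X\to Z$ moving points by at most $a$, and identify each $\ell^2(\pi^{-1}(z))\otimes H$ with $H$. An operator with propagation at most $r$ over $X$ becomes one with propagation at most $r+2a$ over $Z$, and $P_{\pi^{-1}(U)}$ becomes $P_U$.\epr

In our notation, the theorem of Chen, Tessera, Wang and Yu reads as follows.

\begin{prop}[\cite{CTWY}]
We have $\ell_X(r)\leq2s_X(2r)$.
\end{prop}
\bpr Let $T$ have propagation at most $r$, let $\xi$ be a unit vector, and put $D=s_X(2r)$. Some $(2r,D)$-sparse set $\bigsqcup\Omega_i$ carries at least half of the measure $x\mapsto\|(T\xi)(x)\|^2$. The $r$-neighborhoods $W_i$ of the $\Omega_i$ are disjoint and have diameter at most $2D$. Hence $\frac12\|T\xi\|^2\leq\sum_i\|P_{\Omega_i}TP_{W_i}\xi\|^2\leq\|T\|_{2D}^2$.\epr

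\section{Signed covers}

We now give a second sufficient condition for operator norm localization. As we shall see, it can hold with much smaller sets than sparsification allows.

\begin{defn}
Let $E\subseteq X\times X$. A \emph{signed cover of $E$ with mass $K$} is a countable family of subsets $U_i\subseteq X$ with real weights $w_i$ such that
\begin{itemize}
\item[(i)] $\sum_{i:\,x\in U_i}|w_i|\leq K$ for every $x\in X$,
\item[(ii)] $\sum_{i:\,x,y\in U_i}w_i=1$ for every $(x,y)\in E$.
\end{itemize}
\end{defn}

\begin{prop}\label{signed}
Given such a cover, every bounded operator $T$ whose matrix is supported in $E$ satisfies $\|T\|\leq K\sup_i\|P_{U_i}TP_{U_i}\|$.
\end{prop}
\bpr Let $\xi,\zeta$ be finitely supported. By (ii), $\langle T\xi,\zeta\rangle=\sum_iw_i\langle TP_{U_i}\xi,P_{U_i}\zeta\rangle$. By (i) and the Cauchy--Schwarz inequality, $\sum_i|w_i|\,\|P_{U_i}\xi\|\,\|P_{U_i}\zeta\|\leq K\|\xi\|\|\zeta\|$.\epr

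\begin{cor}\label{labels}
Let $b,C$ be positive integers and let $F$ be non-decreasing with $F(t)\geq t$. Suppose that for every integer $t\geq1$ one can attach to each $x\in X$ a collection $\Lambda(x)$ of at most $b$ subsets of $X$, called labels, such that
\begin{itemize}
\item[(i)] each $Z\in\Lambda(x)$ has a point within distance $Ct$ of $x$, and satisfies either $\ell_Z\leq F$ or $\Diam(Z)\leq Ct$,
\item[(ii)] $\Lambda(x)\cap\Lambda(y)\neq\emptyset$ whenever $d(x,y)\leq t$.
\end{itemize}
Then $\ell_X\preceq F$, with a constant depending only on $b$ and $C$.
\end{cor}
\bpr For each nonempty finite collection $J$ of labels, give the set $U_J=\{x:J\subseteq\Lambda(x)\}$ the weight $(-1)^{|J|+1}$. By inclusion--exclusion, this is a signed cover of $\{d\leq t\}$ with mass $2^b$. Each $U_J$ lies in the $Ct$-neighborhood of a label. So Proposition~\ref{signed} and Lemma~\ref{nbhd} give $\|T\|\leq2^{b+1}\|T\|_D$ for $T$ with propagation at most $t$, where $D=F((2C+1)t)+2Ct$. Now apply Lemma~\ref{cheb}.\epr

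\section{From localization to sparsification}

The purpose of this section is to bound $s_X$ in terms of $\ell_X$. Let $V(r)\in[1,\infty]$ be the supremum of the cardinalities of the closed $r$-balls of $X$.

\begin{thm}\label{upper}
Assume that $\ell_X$ is finite. Let $r\geq1$ and $D=3\ell_X(10r)$. Then
$$s_X(r)\leq3\,\ell_X\Big(400\min\big\{D,\ r\sqrt{\log(1+V(D))},\ r\sqrt{V(r)}\big\}\Big).$$
\end{thm}

Fix a finite subset $Y\subseteq X$. We begin with a quantitative form of Sako's theorem.

\begin{lem}\label{pou}
For every $t\geq1$ and every integer $k\geq1$, there are a finite set $I$ and unit vectors $\xi_x\in\ell^2(I)$, $x\in Y$, with non-negative coordinates, such that
\begin{itemize}
\item[(i)] each set $U_i=\{x\in Y:\xi_x(i)>0\}$ has diameter at most $3\ell_X(kt)$,
\item[(ii)] $\|\xi_x-\xi_y\|\leq\sqrt2/k$ whenever $d(x,y)\leq t$.
\end{itemize}
\end{lem}
\bpr Put $D'=3\ell_X(kt)$. Among real symmetric kernels on $Y$, let $\mathcal C$ be the convex cone generated by the kernels $\varphi(x)\varphi(y)$, where $\varphi\geq0$ has support of diameter at most $D'$. Let $\mathcal O$ be the open convex set defined by $\kappa(x,x)<1$ for all $x$ and $\kappa(x,y)>1-k^{-2}$ for $0<d(x,y)\leq t$.

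Suppose that $\mathcal C\cap\mathcal O=\emptyset$. Then some nonzero linear functional is non-positive on $\mathcal C$ and non-negative on $\mathcal O$. By the second property it has the form
$$\kappa\mapsto\sum_{0<d(x,y)\leq t}w(x,y)\kappa(x,y)-\sum_x\nu(x)\kappa(x,x),$$
where $w\geq0$ is symmetric, $\nu\geq0$, and $\sum\nu\leq(1-k^{-2})\sum w$. In particular $\sum w>0$. For $\delta>0$, consider the matrix $T=(\nu+\delta)^{-1/2}w(\nu+\delta)^{-1/2}$. Its entries are non-negative, so the norm of any compression is the maximum of its quadratic form on non-negative unit vectors. Since the functional is non-positive on $\mathcal C$, we get $\|T\|_{D'}\leq1$. Lemma~\ref{cheb} gives $\|T\|\leq1+k^{-2}$. Testing on $(\nu+\delta)^{1/2}$ and letting $\delta\to0$, we obtain $\sum w\leq(1+k^{-2})\sum\nu<\sum w$, a contradiction.

So there is a kernel $\sum_i\varphi_i(x)\varphi_i(y)$ in $\mathcal C\cap\mathcal O$. Add functions supported at single points to make its diagonal equal to $1$, and put $\xi_x(i)=\varphi_i(x)$.\epr

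We round such vectors by the method of Kleinberg and Tardos \cite{KT}. Let $p_x(i)=\xi_x(i)^2$, so that $\|p_x-p_y\|_1\leq2\|\xi_x-\xi_y\|$. Draw a sequence of independent uniform points $(i,u)\in I\times[0,1]$, and let $\theta(x)$ be the index $i$ of the first point with $u<p_x(i)$. Then $\theta^{-1}(i)\subseteq U_i$. For $B\subseteq Y$, the map $\theta$ is constant on $B$ if the first point under the graph of $\max_{x\in B}p_x$ is also under that of $\min_{x\in B}p_x$. Therefore
\begin{equation}\label{round}
\PP(\theta\text{ is not constant on }B)\leq\sum_i\Big(\max_{x\in B}p_x(i)-\min_{x\in B}p_x(i)\Big).
\end{equation}

The next lemma passes from pairs of points to whole balls without counting the points of a ball. We normalize the total variation distance to have values in $[0,1]$.

\begin{lem}\label{vote}
Let $\xi$ be as in Lemma~\ref{pou}. Suppose that there are probability measures $\nu_x$ on $Y$, $x\in Y$, such that
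\begin{itemize}
\item[(i)] $\nu_x$ and $\nu_y$ are at total variation distance at most $1/3$ if $d(x,y)\leq r$,
\item[(ii)] $\sum_z\nu_x(z)\|\xi_z-\xi_x\|\leq1/24$ for all $x$.
\end{itemize}
Then there is a random $(r,3\ell_X(kt))$-sparse set which contains each point of $Y$ with probability at least $3/4$.
\end{lem}
\bpr Put $\Omega_i=\{x:\theta(x)=i,\ \nu_x(\theta^{-1}(i))>2/3\}$. If $x\in\Omega_i$ and $y\in\Omega_j$ with $i\neq j$, then $\nu_x$ and $\nu_y$ differ by more than $1/3$ on $\theta^{-1}(i)$, so $d(x,y)>r$. By Markov's inequality and (\ref{round}),
$$\PP\Big(x\notin\bigcup_i\Omega_i\Big)\leq3\sum_z\nu_x(z)\PP(\theta(z)\neq\theta(x))\leq6\sum_z\nu_x(z)\|\xi_z-\xi_x\|,$$
and this is at most $1/4$.\epr

\noindent\textbf{Proof of Theorem~\ref{upper}}: ~Every probability measure on $X$ gives mass at least $2/3$ to some finite set $Y$. So, for each of the three terms, it suffices to find a random sparse subset of $Y$, with the stated parameters, which contains each point with probability at least $3/4$. Infinite terms can be ignored.

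Apply Lemma~\ref{pou} with $(t,k)=(r,10)$, and denote the resulting sets and probability vectors by $U'_i$ and $p'_x$. The $U'_i$ have diameter at most $D$. If $d(x,y)\leq r$, then $p'_x$ and $p'_y$ are at total variation distance at most $\sqrt2/10<1/6$.

\emph{First term.} Take $\xi$ from Lemma~\ref{pou} with $(t,k)=(D,40)$. Choose a point $z_i$ in each nonempty $U'_i$, and let $\nu_x=\sum_ip'_x(i)\delta_{z_i}$. This measure is supported within distance $D$ of $x$. Since $\sqrt2/40<1/24$, Lemma~\ref{vote} applies.

\emph{Second term.} Let $M=1+V(D)$ and $\sigma=1/(70\sqrt{\log M})$. Take $\xi$ from Lemma~\ref{pou} with $t=r$ and $k=\lceil300\sqrt{\log M}\rceil$. Given $x$, draw $i$ with law $p'_x$ and, independently, a standard Gaussian vector $g\in\R^I$. Let $z$ be the point of $U'_i$ for which $\xi_z$ is nearest to $\xi_x+\sigma g$, ties being broken by a fixed order on $Y$. Let $\nu_x$ be the law of $z$.

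The point $z$ is a function of the pair $(i,\xi_x+\sigma g)$. If $d(x,y)\leq r$, the total variation distance between the laws of $\xi_x+\sigma g$ and $\xi_y+\sigma g$ is at most $\|\xi_x-\xi_y\|/(2\sigma)<1/6$. This gives condition (i) of Lemma~\ref{vote}. Since $x\in U'_i$, the choice of $z$ implies $\|\xi_z-\xi_x\|^2\leq2\sigma\langle g,\xi_z-\xi_x\rangle$. Thus, given $i$, the distance $\|\xi_z-\xi_x\|$ is at most $2\sigma$ times the maximum of at most $M$ centered Gaussian variables of variance at most $1$. Its expectation is at most $2\sigma\sqrt{2\log M}<1/24$, which gives condition (ii).

\emph{Third term.} Take $\xi$ from Lemma~\ref{pou} with $t=r$ and $k=\lceil30\sqrt{V(r)}\rceil$. Let $\Omega_i$ be the set of $x\in Y$ such that $\theta=i$ on $B=B(x,r)\cap Y$. The union of the $\Omega_i$ is $(r,3\ell_X(kr))$-sparse. For fixed $x$, the vector $\delta(i)=\max_{y\in B}|\xi_y(i)-\xi_x(i)|$ has norm at most $\sqrt{2V(r)}/k<1/20$. So the right side of (\ref{round}) is at most $\sum_i4\delta(i)(\xi_x(i)+\delta(i))<1/4$.\epr

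\section{Expansion in a family of finite groups}

We construct finite groups which have signed covers by small sets, but in which sparsification needs very large sets.

Fix once and for all a prime $q\geq2^{160}$. Let $n$ be a positive multiple of $8$ and let $L\geq2n$ be an integer. Let $\mathcal G_n$ be the group of $\Z\times\Z$ matrices over $\F_q$ generated by
$$e_i(a)=1+a\sum_{y\equiv i\ (\mathrm{mod}\ n)}E_{y,y+1},\qquad i\in\Z/n\Z,\ a\in\F_q,$$
where $E_{x,y}$ are the matrix units. Note that $e_i(a)e_i(b)=e_i(a+b)$. Every $g\in\mathcal G_n$ is upper unitriangular, satisfies $g_{x+n,y+n}=g_{x,y}$, and has finite \emph{width} $\max\{y-x:g_{x,y}\neq0\}$.

Let $\Gamma=\Gamma(n,L)$ be the quotient of $\mathcal G_n$ obtained by forgetting the entries with $y-x>L$. Width in $\Gamma$ refers to the remaining entries. We have $|\Gamma|\leq q^{nL}$, and $\Gamma$ has at most $q^{nm}$ elements of width less than $m$. Let $\Sigma\subseteq\Gamma$ be the set of all $e_i(a)$. It is symmetric and contains $1$.

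The use of Chebyshev polynomials in the first lemma is in the spirit of the approximate inclusion--exclusion of Linial and Nisan \cite{LN}.

\begin{lem}\label{cover}
Let $j$ be a positive integer such that $m=8j^2$ divides $n$. Then $\{(g,h):g^{-1}h\in\Sigma^j\}$ has a signed cover with mass $6$ by left cosets of subgroups whose elements have width less than $m$.
\end{lem}
\bpr For $i\in\Z/m\Z$, let $\Gamma^i$ be the subgroup of those $g$ whose entries $g_{x,y}$ vanish whenever $x\leq z<y$ for some $z\equiv i\pmod m$. For nonempty $I\subseteq\Z/m\Z$, the elements of $\Gamma^I=\bigcap_{i\in I}\Gamma^i$ have width less than $m$. An element of $\Sigma$ lies in all but at most one of the $\Gamma^i$. Hence, for $g\in\Sigma^j$, the set $J(g)=\{i:g\notin\Gamma^i\}$ has at most $j$ elements, and $g\in\Gamma^I$ exactly when $I\cap J(g)=\emptyset$.

Let $p_0=1/(4j^2)$. By the extremal property of Chebyshev polynomials, every real polynomial $Q$ of degree at most $j$ with $|Q|\leq1$ on $[p_0,1]$ satisfies
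$$|Q(0)|\leq C_j\Big(\frac{1+p_0}{1-p_0}\Big)\leq\Big(\frac{2j+1}{2j-1}\Big)^j\leq3.$$
By the Hahn--Banach theorem, there is a signed measure $\tau$ on $[p_0,1]$ of norm at most $3$ such that $\int Q\,d\tau=Q(0)$ whenever $\deg Q\leq j$. For $I\subseteq\Z/m\Z$, put $v_I=\int p^{|I|}(1-p)^{m-|I|}d\tau(p)$. Then $\sum_I|v_I|\leq3$, $|v_\emptyset|\leq3e^{-2}<1/2$, and
$$\sum_{I\cap J=\emptyset}v_I=\int(1-p)^{|J|}d\tau(p)=1\qquad\text{if }|J|\leq j.$$
For each $I\neq\emptyset$, give every left coset of $\Gamma^I$ the weight $v_I/(1-v_\emptyset)$.\epr

The essential point in the following estimate is that the expansion constant does not depend on $n$.

\begin{prop}\label{expand}
Let $\eta=10^{-4}$. If $B\subseteq\Gamma$ is nonempty and $|B\Sigma|\leq(1+\eta)|B|$, then $|B\Sigma|\geq2^{nL/16}$.
\end{prop}

We need some linear algebra. For $g\in\mathcal G_n$, let $\rho_g(x,y)$ be the rank of the submatrix formed by the rows $\leq x$ and the columns $>y$. It is finite, it is at least $\max\{x-y,0\}$ with equality for $g=1$, and $\rho_g(x,y-1)-\rho_g(x,y)\in\{0,1\}$. Put
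$$\lambda(g)=\sum_{x=1}^n\rho_g(x,x).$$
The formula for the inverse of a block triangular matrix shows that $\lambda(g^{-1})=\lambda(g)$.

\begin{lem}\label{rank}
Let $g'=ge_i(a)$ and fix $x,y$. If $y\not\equiv i\pmod n$, then $\rho_{g'}(x,y)=\rho_g(x,y)$. If $y\equiv i$, then for all but at most one value of $a$,
$$\rho_{g'}(x,y)=\min\{\rho_g(x,y-1),\ \rho_g(x,y+1)+1\}\geq\rho_g(x,y).$$
Consequently $|\lambda(g')-\lambda(g)|\leq1$, and $\lambda(g')<\lambda(g)$ for at most one $a$.
\end{lem}
\bpr Let $c_z$ be the column $z$ of $g$ restricted to the rows $\leq x$, and let $W_y$ be the span of the $c_z$ with $z>y$. Multiplication by $e_i(a)$ adds $ac_z$ to $c_{z+1}$ for every $z\equiv i$. This preserves $W_y$ if $y\not\equiv i$. If $y\equiv i$, it replaces $W_y$ by $W_{y+1}+\F_q(c_{y+1}+ac_y)$. Unless $W_{y-1}=W_{y+1}$, the vector $c_{y+1}+ac_y$ lies in $W_{y+1}$ for at most one $a$. This proves the formula. Only the term $x\equiv i$ of $\lambda$ can change, and it changes by at most $1$.\epr

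\noindent\textbf{Proof of Proposition~\ref{expand}}: ~Let $\Omega=B\Sigma$ and $N=nL/8\geq2n$. We define a random walk in $\Omega$. Let $X_0$ be uniform in $\Omega$. At step $t$, choose $i_t\in\Z/n\Z$ uniformly and independently of the past. Then choose $a_t$ uniformly among those $a$ with $X_te_{i_t}(a)\in\Omega$, and put $X_{t+1}=X_te_{i_t}(a_t)$. Each step resamples the position within the intersection of $\Omega$ with a coset, so every $X_t$ is uniform in $\Omega$.

Call step $t$ \emph{good} if $X_t\in B$ and \emph{bad} otherwise. This is decided before $i_t$ is chosen. A step is bad with probability at most $\eta$, and at a good step $a_t$ is uniform in $\F_q$. Put $g_t=e_{i_0}(a_0)\cdots e_{i_{t-1}}(a_{t-1})\in\mathcal G_n$.

We first show that $\lambda(g_t)$ grows at a definite rate, using an exponential transform familiar from exclusion processes \cite{Ga}. Fix $x$ and put
$$u_t(y)=2\rho_{g_t}(x,y)+y-x,\qquad\Phi_t=\sum_{y\in\Z}8^{-u_t(y)}.$$
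Then $u_t(y)-u_t(y-1)=\pm1$ and $u_t(y)\geq|y-x|$, so that $\Phi_t\leq9/7$. By Lemma~\ref{rank}, step $t$ changes $u_t(y)$ only if $y\equiv i_t$. In that case $u_{t+1}(y)\geq u_t(y-1)-1$, and for all but at most one value of $a_t$,
$$u_{t+1}(y)=\min\{u_t(y-1),u_t(y+1)\}+1.$$
Hence the conditional expectation of $\Phi_{t+1}/\Phi_t$ given the past is at most
$$1-\frac1n+\frac1n\Big(\frac28+\frac8q\Big)\leq1-\frac1{2n}$$
at a good step, and at most $1+7/n$ at a bad step. By Jensen's inequality,
$$\E\log\Phi_N\leq\log\frac97-\frac{(1-\eta)N}{2n}+\frac{7\eta N}{n}\leq-\frac N{4n}.$$
Since $\Phi_N\geq64^{-\rho_{g_N}(x,x)}$ and $\log64<5$, we get $\E\rho_{g_N}(x,x)\geq N/(20n)$. Summing over $x$ gives $\E\lambda(g_N)\geq N/20$. As $\lambda(g_N)\leq N$, it follows that $\PP(\lambda(g_N)\geq N/40)\geq1/40$.

The probability of more than $N/80$ bad steps among the first $N$ is at most $80\eta$. If $g_N$ has width greater than $L$, then $(i_0,\dots,i_{N-1})$ has a subsequence of the form $i,i+1,\dots,i+L$. This has probability at most
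$$\binom N{L+1}n^{-L}\leq n(e/8)^{L+1}<10^{-3}.$$
Let $\mathcal E$ be the event that $\lambda(g_N)\geq N/40$, at most $N/80$ steps are bad, and $g_N$ has width at most $L$. We have shown that $\PP(\mathcal E)\geq1/100$.

Now condition on $X_0$ and fix $h\in\mathcal G_n$. If $\mathcal E$ occurs and $g_N=h$, then $\lambda(h^{-1}g_t)$ goes from $\lambda(h)\geq N/40$ to $0$, so it decreases at $N/80$ or more good steps. By Lemma~\ref{rank}, given the past, a step is both good and decreasing with probability at most $1/q$. Summing over the possible sets of such steps, we find
$$\PP(\mathcal E\text{ and }g_N=h\mid X_0)\leq2^Nq^{-N/80}\leq2^{-N}.$$
On $\mathcal E$, the matrix $g_N$ is determined by its image $X_0^{-1}X_N$ in $\Gamma$, so at most $|\Omega|$ values of $h$ occur. Therefore $|\Omega|\geq2^N/100\geq2^{N/2}$, since $N\geq16$.\epr

\begin{cor}\label{ball}
Let $m_0=10^4$. Equip $\Gamma$ with a left-invariant metric in which the elements of $\Sigma$ have length at most $r$, where $r\geq1$. Then the balls of radius $2s_\Gamma(2m_0r)$ have at least $2^{nL/16}$ elements.
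\end{cor}
\bpr Let $D=s_\Gamma(2m_0r)$, and let $\bigsqcup\Omega_i$ be a $(2m_0r,D)$-sparse set containing at least half of $\Gamma$. The sets $\Omega_i\Sigma^{m_0}$ are disjoint, and each lies in a ball of radius $2D$. If these balls had fewer than $2^{nL/16}$ elements, then Proposition~\ref{expand}, applied $m_0$ times, would give $|\Gamma|\geq(1+\eta)^{m_0}\sum_i|\Omega_i|>|\Gamma|$.\epr

Replacing $m_0$ by a larger constant, one obtains the same conclusion with any fixed positive constant in place of $1/2$ in the definition of $s_\Gamma$.

\section{A permanence property for the localization function}

In this section we pass from a sequence of finite groups to one finitely generated group. The construction is a graphical version of Olshanskii's embedding with prescribed distortion \cite{Ol}. The use of geodesic triangles to obtain linear control follows the idea of Sledd's theorem on the Assouad--Nagata dimension of $C'(1/6)$ groups \cite{Sl}.

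\begin{prop}\label{embed}
Let $(\Gamma_\nu)$ be a sequence of nontrivial finite groups. Give each nontrivial element $v$ of each $\Gamma_\nu$ a positive integer weight $\omega(v)$, and let $d_\nu$ be the associated weighted word metric. Assume that
\begin{itemize}
\item[(i)] for some integer $A$ and all integers $t\geq1$, the total number of elements of weight at most $t$ is at most $A^t$,
\item[(ii)] $\ell_{\Gamma_\nu}\leq F$ for all $\nu$, where $F$ is non-decreasing.
\end{itemize}
Then there are a finitely generated group $G$ with $\ell_G\preceq F$, a constant $C$, and injective maps $\Gamma_\nu\to G$ under which $d_\nu\leq d_G\leq Cd_\nu$.
\end{prop}

We recall what we need from graphical small cancellation theory \cite{Gr,GS}. Let $\Theta$ be a directed graph with edges labelled by a finite alphabet, such that no vertex has two outgoing or two incoming edges with the same letter. Let $G(\Theta)$ be the group generated by the alphabet, with the words read on simple closed paths as relators. A \emph{piece} is a path whose word is read on two paths of $\Theta$ not related by a label-preserving automorphism. Subpaths of pieces are pieces. The graph satisfies $Gr'(\lambda)$ if each piece in a simple closed path $c$ has length less than $\lambda|c|$. For $\lambda\leq1/6$ we have the following facts.
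\begin{itemize}
\item[(a)] Every label-preserving map from a component of $\Theta$ to the Cayley graph of $G(\Theta)$ is an isometric embedding with convex image \cite[Lemma 2.15]{GS}. We call these images \emph{tiles}.
\item[(b)] Every closed path in the Cayley graph bounds a van Kampen diagram whose faces are labelled by simple closed paths of $\Theta$ and whose interior arcs are pieces \cite[Lemma 2.4]{GS}.
\item[(c)] In a diagram homeomorphic to a disc with at least two faces, $\sum_\Pi(6-2e(\Pi)-i(\Pi))\geq6$, where $e(\Pi)$ and $i(\Pi)$ count the maximal exterior and interior arcs of the face $\Pi$. This follows from Strebel's curvature formula \cite[Lemma 2.14]{GS}.
\end{itemize}
A path common to two distinct tiles is a piece, since a label-preserving map on a connected graph is determined by its value at one vertex.

\begin{lem}\label{sc}
If $\Theta$ satisfies $Gr'(1/100)$ and all its components have localization function at most $F$, then $\ell_{G(\Theta)}\preceq F$.
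\end{lem}
\bpr We construct labels as in Corollary~\ref{labels}. Let $\gamma$ be a geodesic starting at $1$. By (a), a tile which meets $\gamma$ does so in a segment. Call the tile and its segment \emph{heavy} for $\gamma$ if the segment has an edge and cannot be covered by at most two pieces. No heavy segment is contained in the union of the segments of at most two other tiles. Among three intervals with a common point, one is contained in the union of the others. So each vertex lies in at most two heavy segments. Looking at endpoints, we see that each heavy segment meets at most two others.

Choose a geodesic $\gamma_x$ from $1$ to each $x$, and call $|x|=d(1,x)$ the level of $x$. Fix an integer $t\geq1$. For each multiple $h\geq0$ of $t$ with $|x|-14t<h\leq|x|-12t$, put in $\Lambda(x)$ the following labels:
\begin{itemize}
\item the singleton $\{\gamma_x(h)\}$;
\item every tile within distance $15t$ of $x$ which is heavy for $\gamma_x$ and whose segment meets a heavy segment through $\gamma_x(h)$.
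\end{itemize}
If $|x|\leq13t$, add the label $\{1\}$. Then $|\Lambda(x)|\leq15$. It remains to find a common label when $d(x,y)\leq t$.

We may assume $|y|\geq|x|\geq12t$. The largest multiple $h$ of $t$ with $h\leq|x|-12t$ is used for both $x$ and $y$. If $\gamma_x(h)=\gamma_y(h)$, we are done. Otherwise follow the two geodesics upwards from their last common vertex below level $h$. If they meet again, stop at the first meeting. If not, join them by a subpath $\sigma$ of a geodesic from $x$ to $y$ which meets them only at its endpoints. We obtain a simple closed path with geodesic sides $\gamma\subseteq\gamma_x$, $\gamma'\subseteq\gamma_y$ and possibly $\sigma$. The side $\sigma$ has length at most $t$ and lies at levels at least $h+11t$. Fill this path as in (b). The diagram is a disc, and by (a) its faces are embedded and each maps into a tile.

We claim that every face has $2e+i\leq9$. This is clear if there is only one face. Otherwise $i\geq e$ for every face, and $i>100$ if $e=0$. So a positive term in (c) has $e=1$ and $1\leq i\leq3$, and is at most $3$. The exterior arc of such a face is longer than half its perimeter, so it has a corner of the triangle in its interior. The positive terms thus add up to at most $9$. Hence every term is at least $-3$, as claimed.

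Call a face \emph{low} if it has an edge on $\gamma$ or $\gamma'$ at levels at most $h+1$. Let $P$ be the perimeter of a low face. Its interior arcs have total length less than $9P/100$. If it has an edge on $\sigma$, then $P\geq20t$, so it has at most $P/20$ edges there. It has at most $P/2$ edges on each geodesic side. Therefore it has more than $P/3$ edges on each of $\gamma$ and $\gamma'$. On either side these edges form at most $2e\leq8$ subpaths, and $16$ pieces in the boundary of the face cannot cover them. So its tile is heavy for both $\gamma_x$ and $\gamma_y$.

By planarity, the boundary edges of two faces cannot interlace. Thus, of two distinct low faces, one \emph{precedes} the other: its edges lie below those of the other on both $\gamma$ and $\gamma'$. Let $\Pi$ and $\Pi'$ be the faces containing the edges from level $h$ to $h+1$ on $\gamma$ and $\gamma'$ respectively. If $\Pi=\Pi'$, its tile is a common label. Otherwise, by symmetry, suppose that $\Pi'$ precedes $\Pi$. Let $\Pi''$ be the face containing the edge of $\gamma$ just below the lowest edge of $\Pi$ on $\gamma$. It is low and precedes $\Pi$.

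If $\Pi''\neq\Pi'$, then $\Pi'$ precedes $\Pi''$. So more than a third of the edges of $\Pi''$ lie on $\gamma$ below level $h$, and more than a third lie on $\gamma'$ above level $h$. The level would then vary along $\partial\Pi''$ by more than half the perimeter, which is impossible. Hence $\Pi''=\Pi'$. The tile of $\Pi'$ therefore meets, on $\gamma_x$, the heavy segment of the tile of $\Pi$, which contains $\gamma_x(h)$. It also contains $\gamma_y(h)$, which is within $15t$ of both $x$ and $y$. So it is a common label.\epr

\noindent\textbf{Proof of Proposition~\ref{embed}}: ~By (i), we can assign distinct words $u_v$ of length $\omega(v)$, in an alphabet of $A$ letters, to all the elements $v$. Let $M=402$. Take $M$ disjoint copies of the alphabet and new letters $c_0,\dots,c_M$, and write $u_v^{(i)}$ for the $i$-th copy of $u_v$. For $g,v\in\Gamma_\nu$ with $v\neq1$, join $g$ to $gv$ by a directed path, called a \emph{chord}, which reads
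$$c_0\,u_v^{(1)}\,c_1\,u_v^{(2)}\,c_2\cdots c_{M-1}\,u_v^{(M)}\,c_M.$$
At each $g$, identify the common initial segments of the outgoing chords, and the common terminal segments of the incoming chords. Call the resulting graph $\Theta_\nu$, and put $\Theta=\bigsqcup\Theta_\nu$.

The part $c_1\cdots c_{M-1}$ of a chord, its \emph{middle}, is not affected by the identifications. So $\Theta_\nu$ consists of disjoint trees rooted at the elements of $\Gamma_\nu$, joined by middles whose endpoints have depth $\omega(v)+1$. No vertex has two outgoing or two incoming edges with the same letter. A path without backtracking between two roots crosses whole middles, each longer than its weight. Hence $d_\nu\leq d_{\Theta_\nu}\leq(2M+1)d_\nu$ on $\Gamma_\nu$.

A block $c_{i-1}u_v^{(i)}c_i$ with $2\leq i\leq M-1$ can only be read on chords for $v$, and $\Gamma_\nu$ permutes these chords transitively. So a piece contains no such block in either direction. A simple closed path consists of whole middles and of paths in the trees. Let $\omega$ be the largest weight among its middles. Its length exceeds $400(\omega+1)$. A piece in it either lies in one middle and has length at most $2\omega+1$, or has at most $2(\omega+1)$ edges in one tree and at most $\omega+1$ further edges at each end. Thus $\Theta$ satisfies $Gr'(1/100)$.

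Put $G=G(\Theta)$. By (a) and Lemma~\ref{sc}, it remains to show that $\ell_{\Theta_\nu}\preceq F$ uniformly in $\nu$. For a vertex $x$ on a chord, let $\delta(x)$ be its distance along the chord to the nearer end. This is a well-defined $1$-Lipschitz function on $\Theta_\nu$. For an integer $t\geq1$, consider the bands $\{it\leq\delta\leq(i+2)t\}$, $i\geq0$. Every path of length at most $t$ lies in a band.

For $i\geq3$, a connected component of a band has diameter at most $5t$. Indeed, suppose that it contains a central vertex of a chord of weight $\omega$. Then $\omega+1\leq2(i+2)t/M<it$, so the component is a segment in the middle of that chord, of length at most $4t+1$. If it contains no central vertex, it lies in a rooted tree with depth function $\delta$, and its diameter is at most $4t$.

Take as labels of $x$ its components in the bands with $i\geq3$, together with $\Gamma_\nu$ if $\delta(x)\leq4t$. There are at most four of them, and Corollary~\ref{labels} applies with the function $(2M+1)F$.\epr

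\section{Optimal control functions}

We can now prove the main result. Call a function $f$ on $[1,\infty)$ \emph{admissible} if $f(t)=t^{\alpha(t)}$ with $\alpha:[1,\infty)\to[1,\infty)$ non-decreasing. This includes all powers $t^\alpha$ with $\alpha\geq1$ and, up to $\asymp$, functions such as $t^{\log t}$, $2^{\sqrt t}$, $2^t$ and $2^{2^t}$. Put
$$f^\flat(t)=\min\big\{f(t),\ t\sqrt{f(t)},\ 2^t\big\}.$$

\begin{thm}\label{main}
Let $f$ be admissible.
\begin{itemize}
\item[(i)] If $\ell_X\preceq f$, then $s_X\preceq f\circ f$. There is a metric space $X$ of bounded geometry with $\ell_X\preceq f$ and $s_X\asymp f\circ f$.
\item[(ii)] If $X$ is a finitely generated group or a connected graph of bounded degree and $\ell_X\preceq f$, then $s_X\preceq f\circ f^\flat$. There is a finitely generated group $G$ with $\ell_G\preceq f$ and $s_G\asymp f\circ f^\flat$.
\end{itemize}
\end{thm}
\bpr For $C\geq2$ we have $Cf(t)\leq f(Ct)$ and $Cf^\flat(t)\leq f^\flat(Ct)$. In case (ii), $V(t)\leq C^t$ for some $C$. So both upper bounds follow from Theorem~\ref{upper}.

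The two examples are built in the same way. Fix an integer $r\geq1$. Let $R=f(r)$ in case (i) and $R=f^\flat(r)$ in case (ii), so that $r\leq R\leq f(r)$. Let $k$ be the power of $2$ with $rk\leq R<2rk$, and put
$$n=32k^2,\qquad S=S_r=\lceil f(R)\rceil,\qquad\Gamma_r=\Gamma(n,L),$$
where $L\geq2n$ will be chosen below. Consider the following weighted families in $\Gamma_r$:
\begin{itemize}
\item[(1)] the elements of $\Sigma$, with weight $r$;
\item[(2)] for each $j\in\{1,2,4,\dots,2k\}$, the elements of width less than $8j^2$, with weight $\lceil f(rj)\rceil$;
\item[(3)] all elements, with weight $S$.
\end{itemize}
Give each nontrivial element the least of its weights, and equip $\Gamma_r$ with the weighted word metric.

We claim that every operator $T$ over $\Gamma_r$ with propagation at most $t$, where $t\geq1$, satisfies
\begin{equation}\label{loc}
\|T\|\leq6\|T\|_{2f(2t)}.
\end{equation}
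If $t<r$, then $T$ is diagonal. If $t\geq R$, then $\Diam(\Gamma_r)\leq S\leq2f(t)$. Suppose that $r\leq t<R$, and let $j$ be the least power of $2$ with $j\geq t/r$. Then $j\leq2k$, so $8j^2$ divides $n$, and $rj\leq2t$. The weights in (2) and (3) are at least $R$, so $d(g,h)\leq t$ implies $g^{-1}h\in\Sigma^j$. The cosets in Lemma~\ref{cover} have diameter at most $\lceil f(rj)\rceil\leq2f(2t)$. Proposition~\ref{signed} now proves (\ref{loc}).

\emph{Case (i).} An element of length less than $S$ is a product of fewer than $S$ elements of width less than $n$ or their inverses. There are at most $(2q^{n^2})^S$ such products. Choose $L$ so large that $2^{nL/16}$ exceeds this number. By Corollary~\ref{ball},
$$2s_{\Gamma_r}(2m_0r)\geq S\geq f(f(r)).$$
Let $X=\bigsqcup_r\Gamma_r$, where points of $\Gamma_r$ and $\Gamma_{r'}$ are at distance $\max\{S_r,S_{r'}\}$ for $r\neq r'$. A point of $\Gamma_r$ is at distance at least $r$ from every other point, so $X$ has bounded geometry. An operator with propagation at most $t$ is a direct sum of operators over the $\Gamma_r$ with $S_r>t$, and one operator over the union of the remaining groups. This union has diameter at most $t$. Hence (\ref{loc}) holds on $X$, and $\ell_X\preceq f$ by Lemma~\ref{cheb}. Since $s_X\geq s_{\Gamma_r}$ for all $r$, we have $f\circ f\preceq s_X$.

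\emph{Case (ii).} We first check that
\begin{equation}\label{count}
k^2j^2\leq2f(rj)\qquad\text{for }1\leq j\leq2k.
\end{equation}
Put $\alpha=\alpha(r)$, so that $f(rj)\geq(rj)^\alpha$. If $\alpha\geq2$, then $k^2\leq f(r)=r^\alpha$ gives (\ref{count}). If $\alpha<2$, then $k\leq r^{\alpha-1}$ and $j\leq2r$, whence
$$k^2j^2\leq r^{2\alpha-2}j^\alpha(2r)^{2-\alpha}\leq2(rj)^\alpha.$$

Take $L=2n+\lceil S/n\rceil$. By (\ref{count}) with $j=k$, we have $n^2\leq2048S$, so $S\leq nL\leq6145S$. The family (1) has at most $nq\leq32q\cdot4^r$ elements, because $k\leq2^r$. A family (2) has at most $q^{8nj^2}\leq q^{512f(rj)}$ elements, by (\ref{count}). The family (3) has at most $q^{6145S}$ elements. Moreover, a family of weight at most $t$ has $r\leq t$ and $j\leq t$, so there are at most $t(t+2)$ such families in all the groups together. Thus condition (i) of Proposition~\ref{embed} holds with an absolute constant $A$. Condition (ii) holds with some $F\preceq f$, by (\ref{loc}) and Lemma~\ref{cheb}. Let $G$ be the resulting group, so that $\ell_G\preceq f$.

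Counting words according to the weights of their letters, we see that a ball of integer radius $t$ in $\Gamma_r$ has at most $(4A)^t$ elements. Corollary~\ref{ball} therefore gives $s_{\Gamma_r}(2m_0r)\geq c\,nL$ for an absolute constant $c>0$. With $C$ as in Proposition~\ref{embed}, we conclude that
$$s_G(2Cm_0r)\geq s_{\Gamma_r}(2m_0r)\geq cS\geq c\,f(f^\flat(r))$$
for every integer $r\geq1$.\epr

\begin{cor}
Let $\alpha\geq1$ and $\beta=\alpha\min\{\alpha,1+\alpha/2\}$. Every finitely generated group with $\ell_G(r)\preceq r^\alpha$ has $s_G(r)\preceq r^\beta$, and some such group has $s_G(r)\asymp r^\beta$. There is also a finitely generated group with $\ell_G(r)\preceq2^r$ and $s_G(r)\asymp2^{2^r}$.
\end{cor}

The example in case (i) works for every non-decreasing $f$ with $f(t)\geq t$. The example in case (ii) uses admissibility for (\ref{count}), and we have not determined the optimal bound for groups when $f$ is irregular. We also do not know whether every finite metric space $X$ has signed covers of $\{d\leq r\}$ with mass $C$ by sets of diameter at most $C\ell_X(Cr)$, for a universal constant $C$.

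\end{document}
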